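\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\am}{am}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\Ap}{A_{\rm pin}}
\newcommand{\larc}[1]{\gamma_{\rm larc}^{#1}}

\begin{document}

\title[The sharp touching threshold for elastic curves]{The sharp touching threshold in the nongraphical obstacle problem for elastic curves}
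\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the bending energy plus $\lambda$ times the length among pinned planar curves above an obstacle. For every obstacle, and without symmetry assumptions, we find a single threshold $\lambda_\psi$. Below it the minimizer is an explicit elastica that avoids the obstacle, and above it all minimizers touch. The position of the obstacle relative to one universal curve decides whether the transition is continuous or a jump. The threshold equals the universal bound $\hat\lambda\simeq0.70107$ exactly when the obstacle touches this curve from below, which answers a question of M\"uller and Yoshizawa. For symmetric cones we determine all minimizers for all $\lambda>0$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the length-penalized bending energy
\[
\cE_\lambda[\gamma]:=B[\gamma]+\lambda L[\gamma]=\int_\gamma k^2\dd s+\lambda\int_\gamma\dd s,\qquad\lambda\ge0,
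\]
of planar curves $\gamma=(\gamma^1,\gamma^2)$ with curvature $k$. Let $\Ap$ be the set of immersed $W^{2,2}$-curves from $P=(0,0)$ to $Q=(1,0)$. We minimize $\cE_\lambda$ in
\[
A:=\{\gamma\in\Ap\mid\gamma^2\ge\psi(\gamma^1)\},
\]
where the \emph{obstacle} $\psi:\R\to\R$ always satisfies:
\begin{itemize}
\item[(A1)] $\psi$ is uniformly continuous;
\item[(A2)] $\psi<0$ outside $(0,1)$;
\item[(A3)] $\max\psi>0$.
\end{itemize}
A curve \emph{touches} the obstacle if $\gamma^2=\psi(\gamma^1)$ somewhere. We call $\psi$ a \emph{symmetric cone obstacle} if it is affine on $(-\infty,\frac12]$ and $\psi=\psi(1-\cdot)$. We write $A_{\rm sym}$ for the curves in $A$ that are symmetric about the line $x=\frac12$. Uniqueness is always meant up to reparametrization.

Among graphs, this problem was studied in \cite{DD18,Mu19,Mi21,Yo21}. There, minimizers of $B$ always touch the obstacle. M\"uller and Yoshizawa \cite{MY25} introduced the class $A$ and found a different behavior. It involves the \emph{longer arc} $\larc\lambda$, an explicit critical point of $\cE_\lambda$ in $\Ap$ that exists for $0<\lambda\le\hat\lambda\simeq0.70107$ (see Section~\ref{sec:prelim}). They proved the following.
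\begin{itemize}
\item For a symmetric cone obstacle there is $\bar\lambda>0$ such that, for $0<\lambda<\bar\lambda$, the longer arc is the unique minimizer in $A_{\rm sym}$ and does not touch \cite[Theorem 1.2]{MY25}.
\item For any obstacle and $\lambda>\hat\lambda$, all minimizers in $A$ touch \cite[Theorem 1.3]{MY25}.
\end{itemize}
The number $\bar\lambda$ comes from a contradiction argument, and the range $[\bar\lambda,\hat\lambda]$ is not covered. This leaves three questions, the second of which is posed in \cite[Section 1]{MY25}.
\begin{itemize}
\item[(Q1)] Is there a single transition from nontouching to touching minimizers in $A$, for every obstacle?
\item[(Q2)] For which obstacles can one take $\bar\lambda=\hat\lambda$?
\item[(Q3)] What are the touching minimizers?
\end{itemize}
We answer (Q1) and (Q2) for all obstacles, and (Q3) for symmetric cones.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
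For every obstacle $\psi$ there is $\lambda_\psi\in(0,\hat\lambda]$ with the following properties.
\begin{itemize}
\item[(i)] If $0<\lambda<\lambda_\psi$, then $\larc\lambda$ is the unique minimizer of $\cE_\lambda$ in $A$, and it does not touch the obstacle.
\item[(ii)] If $\lambda=\lambda_\psi$, then $\larc\lambda$ is a minimizer of $\cE_\lambda$ in $A$.
\item[(iii)] If $\lambda>\lambda_\psi$, then every minimizer of $\cE_\lambda$ in $A$ touches the obstacle.
\end{itemize}
\end{theorem}

To locate $\lambda_\psi$, write the upper part of $\larc\lambda$ over $[0,1]$ as the graph of a function $u_\lambda>0$. These functions decrease strictly in $\lambda$. We call $\hat\gamma:=\larc{\hat\lambda}$ the \emph{critical arc}, and set
\[
\hat u:=u_{\hat\lambda},\qquad\delta_\psi:=\max_{[0,1]}(\psi-\hat u).
\]

\begin{theorem}[Value of the threshold and type of transition]\label{thm:value}
Let $\psi$ be any obstacle.
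\begin{itemize}
\item[(i)] If $\delta_\psi\ge0$, then $\lambda_\psi$ is the unique $\lambda\in(0,\hat\lambda]$ with $\max_{[0,1]}(\psi-u_\lambda)=0$. At $\lambda=\lambda_\psi$ the minimizer is unique.
\item[(ii)] If $\delta_\psi<0$, then $\lambda_\psi<\hat\lambda$. At $\lambda=\lambda_\psi$ the longer arc does not touch, and there is also a strictly shorter minimizer that touches.
\end{itemize}
In particular, $\lambda_\psi=\hat\lambda$ if and only if $\delta_\psi=0$.
\end{theorem}

In case (i) the longer arc is therefore the minimizer whenever it is admissible. In case (ii) the minimizer jumps onto the obstacle while the longer arc is still strictly above it. For flat obstacles $\varepsilon\psi$ this happens at $\lambda\sim c_\psi\varepsilon^4$, and Corollary~\ref{cor:flat} identifies $c_\psi$. For a symmetric cone the answer to (Q2) is
\[
\lambda_\psi=\hat\lambda\quad\Longleftrightarrow\quad\psi(\tfrac12)=\hat h:=\hat u(\tfrac12)\simeq1.3555 .
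\]

For (Q3) we use the \emph{cut-and-glued elastica} $\Gamma_{\lambda,H}$. It consists of two mirror images of an elastica with monotone curvature, joined at $(\frac12,H)$; see Definition~\ref{def:Gamma}.

\begin{theorem}[Symmetric cone obstacles]\label{thm:cone}
Let $\psi$ be a symmetric cone obstacle and $H:=\psi(\frac12)$.
\begin{itemize}
\item[(i)] If $\lambda>\lambda_\psi$, then $\Gamma_{\lambda,H}$ exists and is the unique minimizer of $\cE_\lambda$ in $A$. It touches only at the tip.
\item[(ii)] If $H\ge\hat h$, then $\lambda_\psi$ is determined by $u_{\lambda_\psi}(\frac12)=H$. If $H<\hat h$, then $\lambda_\psi$ is the only $\lambda\in(0,\hat\lambda]$ for which $\Gamma_{\lambda,H}$ exists and has the same energy as $\larc\lambda$. For this $\lambda$ these two curves are the only minimizers.
\item[(iii)] If $0\le\lambda\le\hat\lambda$ and $H$ is less than the height of the shorter arc $\gamma^\lambda_{\rm sarc}$ (see Section~\ref{sec:prelim}), then $\Gamma_{\lambda,H}$ exists and is a local minimizer of $\cE_\lambda$ in $A$.
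\end{itemize}
In particular, for every $\lambda>0$ all minimizers in $A$ are symmetric.
\end{theorem}

For $\lambda=0$ the height in (iii) is the constant $h_*\simeq0.83463$ of \cite[Theorem 1.1]{MY25}. Thus (iii) extends the stability part of that theorem to positive $\lambda$, in the full class $A$. For obstacles other than symmetric cones we do not decide whether the touching minimizers are unique.

The proof of Theorem~\ref{thm:threshold} is short. It compares curves with the known minimizers of $B$ at fixed length, an idea used in \cite{MY24} to prove local minimality of the longer arc. The main work is Proposition~\ref{prop:key}: every pinned curve that reaches the graph of $\hat u$ has at least the $\cE_{\hat\lambda}$-energy of $\hat\gamma$. This is delicate because $\hat\gamma$ is an unstable critical point. We let the contact point move freely along the graph, which leaves two configurations. A tangential contact is excluded by a uniqueness lemma, and a contact at an end of the graph by the balance of forces. The only numerical input consists of a few values of the complete elliptic integrals.

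Section~\ref{sec:prelim} recalls the known results that we need, and Section~\ref{sec:arcs} studies elasticae with one pinned end. Theorems~\ref{thm:threshold}, \ref{thm:value} and \ref{thm:cone} are proved in Sections~\ref{sec:threshold}, \ref{sec:value} and \ref{sec:cone}. Appendix~\ref{sec:app} contains the numerical estimates.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Curves are parametrized by arclength $s$. We write $\bt=\gamma'$, and $\bn$ for the counterclockwise rotation of $\bt$ by $\pi/2$. The sign of the curvature is fixed by $\bt'=-k\bn$, so that $k>0$ on \emph{clockwise} convex curves. We set $v\times w:=v^1w^2-v^2w^1$ and
\[
T(u):=\frac{u}{\sqrt{1-u^2}},\qquad|u|<1 .
\]
Note that $T'\ge1$. The symbols $\rK,\rE,\am,\cn$ denote the usual elliptic integrals and functions of modulus $q$, and $q_*\simeq0.90891$ is the zero of the decreasing function $2\rE-\rK$.

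A sequence in $\Ap$ with bounded $B$ and $L$ subconverges in $C^1$ after constant-speed reparametrization, and $B$ is lower semicontinuous along it \cite[proof of Lemma 3.10]{MY25}. This gives the existence of all minimizers used below. It also shows that minimizers in $A$ for parameters $\lambda_j\to\lambda>0$ subconverge to a minimizer for $\lambda$.

\subsection{Penalized pinned elasticae}
For $q\in(0,q_*)$ let $\omega:=2(2\rE(q)-\rK(q))$ and
\[
\gamma_q(s):=\frac1\omega\begin{pmatrix}2\rE(\am(\omega s-\rK(q),q),q)+2\rE(q)-\omega s\\2q\cn(\omega s-\rK(q),q)\end{pmatrix},\qquad0\le s\le L(q):=\frac{2\rK(q)}{\omega}.
\]
The length $L(q)$ increases from $1$ to $\infty$, with $L'>0$. The curve $\gamma_q$ is a critical point of $B+g(q)L$ in $\Ap$, where
\[
g(q):=8(2\rE(q)-\rK(q))^2(2q^2-1).
\]
Consequently
\begin{equation}\label{eq:dq}
\frac{\mathrm d}{\mathrm dq}\cE_\lambda[\gamma_q]=(\lambda-g(q))L'(q).
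\end{equation}
By \cite[Lemma 2.4]{MY24}, $g$ increases strictly from $0$ to $\hat\lambda$ on $[1/\sqrt2,\hat q]$ and decreases strictly to $0$ on $[\hat q,q_*]$, where $\hat q\simeq0.79257$. Let $q_1(\lambda)\le\hat q\le q_2(\lambda)$ be the corresponding solutions of $g(q)=\lambda$. The \emph{shorter} and \emph{longer arcs} are
\[
\gamma^\lambda_{\rm sarc}:=\gamma_{q_1(\lambda)}\quad(0\le\lambda\le\hat\lambda),\qquad\larc\lambda:=\gamma_{q_2(\lambda)}\quad(0<\lambda\le\hat\lambda).
\]
We put $\hat L:=L(\hat q)$. As recorded in \cite[Section 2.1]{MY25},
\begin{equation}\label{eq:energy}
\cE_\lambda[\larc\lambda]=C(q_2(\lambda))\sqrt\lambda,\qquad C(q):=2\sqrt2\,\frac{(4q^2-3)\rK(q)+2\rE(q)}{\sqrt{2q^2-1}} .
\end{equation}
We use three known results.

\begin{proposition}\label{prop:known}
\begin{itemize}
\item[(a)] \textup{(\cite{Yo22}, \cite[Theorem 1.4]{MiY22})} The only minimizers of $B$ among curves in $\Ap$ of length $L(q)$ are $\gamma_q$ and its reflection in the $x$-axis.
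\item[(b)] \textup{(\cite[Theorem 1.2]{MY24})} Let $\lambda>0$. If a local minimizer of $\cE_\lambda$ in $\Ap$ is not the segment, then $\lambda<\hat\lambda$ and it is $\larc\lambda$ or its reflection.
\item[(c)] \textup{(\cite{DNP20}, \cite[Proposition 2.4]{MY25})} An immersed $W^{2,2}$-curve whose endpoints coincide satisfies $\cE_\lambda\ge C_*\sqrt\lambda$, where $C_*:=C(q_*)\simeq10.60$.
\end{itemize}
\end{proposition}

\subsection{Arches}
Fix $\lambda\ge0$. An \emph{elastica} is a curve with $2k''+k^3-\lambda k=0$. Equivalently, its \emph{force} $F:=(k^2-\lambda)\bt-2k'\bn$ is constant. If $k$ vanishes at a point $O$ of the curve, then
\begin{equation}\label{eq:force}
k^2=\lambda+\langle F,\bt\rangle,\qquad2k=F\times(\gamma-O).
\end{equation}
Suppose that $k(0)=0$ and $k\not\equiv0$. Then $\mu:=|F|>\lambda$. After an isometry the curve is in \emph{normal position}, that is, $\gamma(0)=0$, $F=\mu e_1$, and $k>0$ for small $s$. The piece up to the next zero of $k$ is the \emph{arch} $\beta_\mu$. The elastica continues by point reflection in the endpoint of the arch.

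By \eqref{eq:force}, at a point $(x,y)$ of $\beta_\mu$ we have $k=\mu y/2$, and the cosine of the tangential angle is $\mu y^2/4-\lambda/\mu$. This angle decreases from $\theta_\mu:=\arccos(-\lambda/\mu)\in[\frac\pi2,\pi)$ to $-\theta_\mu$. Hence $\beta_\mu$ has an \emph{ascending half} $x=X_\mu(y)$ and a \emph{descending half} $x=\ell(\mu)-X_\mu(y)$, where
\begin{equation}\label{eq:X}
X_\mu(y)=\int_0^yT\Big(\frac{\mu\eta^2}{4}-\frac\lambda\mu\Big)\dd\eta,\qquad\ell(\mu)=\sqrt{\frac8\mu}\,\big(2\rE(q)-\rK(q)\big),\qquad2q^2-1=\frac\lambda\mu .
\end{equation}
The function $X_\mu(y)$ is strictly convex in $y$ and, for $y>0$, strictly increasing in $\mu$. We have $\lambda\ell(\mu)^2=g(q)$, and if $\ell(\mu)>0$, then $\ell(\mu')>0$ for all $\mu'\ge\mu$. When $\ell(\mu)>0$, the arch and its chord bound a convex set, and $x>0$ on the descending half.

\begin{lemma}[Longer arcs are nested]\label{lem:nested}
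The functions $u_\lambda$ are concave, depend continuously on $\lambda\in(0,\hat\lambda]$, decrease strictly in $\lambda$, and tend uniformly to $\infty$ as $\lambda\to0$. Moreover, $\larc\lambda\in A$ if and only if $\max_{[0,1]}(\psi-u_\lambda)\le0$. In that case it touches if and only if equality holds.
\end{lemma}

\begin{proof}
The longer arc is the arch with $q=q_2(\lambda)$ and $\mu=8(2\rE(q)-\rK(q))^2$. As $\lambda$ decreases to $0$, $\mu$ decreases to $0$ and $\lambda/\mu=2q^2-1>0$ increases. So the height increases and the integrand in \eqref{eq:X} decreases strictly. For $x\in[0,\frac12]$, the number $u_\lambda(x)=u_\lambda(1-x)$ is the largest solution $y$ of $X_\mu(y)=x$, and it exceeds $2\sqrt{(2q^2-1)/\mu}$. This gives the first assertions. The rest of the arc lies in $\{y\ge0,\ x\notin(0,1)\}$, hence strictly above the obstacle by (A2).
\end{proof}

\section{Fundamental properties of pinned arcs}\label{sec:arcs}

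In this section $\lambda\ge0$ is fixed.

\begin{definition}
A \emph{pinned arc} is a curve congruent to $\beta_\mu|_{[0,s_0]}$ with $k(s_0)>0$. Its \emph{data} are its turning angle $\alpha=\int_0^{s_0}k\dd s$ and the values at $s_0$, in normal position, of
\[
k,\qquad\xi:=\langle\gamma,\bt\rangle,\qquad d:=\langle\gamma,\bn\rangle,\qquad a:=\langle F,\bt\rangle=k^2-\lambda,\qquad b:=\langle F,\bn\rangle=-2k'.
\]
\end{definition}

Thus $\mu^2=a^2+b^2$, and $b\le0$ means that the arc ends on the ascending half. If $(x,y)$ is the endpoint, then
\begin{equation}\label{eq:moment}
a\xi+bd=\mu x,\qquad ad-b\xi=\mu y=2k .
\end{equation}
Each pair $(k,b)$ with $k>0$ and $a^2+b^2>\lambda^2$ belongs to exactly one pinned arc, which depends continuously on it. As is classical (see e.g.\ \cite{Mi20}), we may parametrize by the angle $\theta$ through which the tangent has yet to turn. By \eqref{eq:force} the squared curvature is then $w(\theta):=\lambda+a\cos\theta+b\sin\theta$. The first positive zero of $w$ is $\alpha$, and
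\begin{equation}\label{eq:angle}
\xi=\int_0^\alpha\frac{\cos\theta}{\sqrt{w(\theta)}}\dd\theta,\qquad d=\int_0^\alpha\frac{\sin\theta}{\sqrt{w(\theta)}}\dd\theta .
\end{equation}
If $b\le0$, then $\alpha<\pi$ and $d>0$.

\begin{lemma}[Distance from the pinned end]\label{lem:xi}
Suppose that $d(s)>0$ for $0<s\le s_0$, which is automatic if $\ell(\mu)>0$. Then $\xi(s)=\frac12(|\gamma|^2)'$ is positive for small $s$, has at most one zero in $(0,s_0]$, and is negative after it. In particular:
\begin{itemize}
\item[(i)] if $\ell(\mu)>0$ and $b\le0$, then $\xi>0$;
\item[(ii)] if $b\ge0$ and $\xi>0$, then $\ell(\mu)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\xi'=1-kd$. At a zero of $\xi$, \eqref{eq:moment} gives $a>0$ and $kd=2k^2/a\ge2$, so $\xi'<0$. For (i) and (ii), note that $\xi=\ell(\mu)/2$ at the top of the arch.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
Fix $k>0$ and regard $\xi,d$ as functions of $b$. If $b_1\le0$ and $\xi(b_1)>0$, then $d$ is strictly increasing on $(-\infty,b_1]$.
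\end{lemma}

\begin{proof}
Let $b<0$ and write $u=v^2-\lambda$. By \eqref{eq:X} and \eqref{eq:moment},
\[
\mu^2d=2ak+b\,\Xi,\qquad\Xi:=a\xi+bd=2\int_0^k\frac{u}{\sqrt{\mu^2-u^2}}\dd v .
\]
Differentiating in $b$, with $\mu^2=a^2+b^2$, we get two expressions:
\[
\mu^2\partial_bd=2|b|d+2\int_0^k\frac{u(a^2-u^2)}{(\mu^2-u^2)^{3/2}}\dd v=|b|d+a\xi-2b^2\int_0^k\frac{u}{(\mu^2-u^2)^{3/2}}\dd v .
\]
If $a\le0$, then $u\le a\le0$, and the first expression is positive.

Let $a>0$. Since $u\le av/k$ on $[0,k]$ and the last integrand increases with $u$,
\[
2b^2\int_0^k\frac{u}{(\mu^2-u^2)^{3/2}}\dd v\le\frac{2b^2k}{a}\Big(\frac1{|b|}-\frac1\mu\Big)=\frac{2ka|b|}{\mu(\mu+|b|)}<\frac{2ka|b|}{\mu^2}.
\]
If $\xi\ge0$, then also $|b|d+a\xi\ge a|b|\mu^{-2}(ad+|b|\xi)=2ka|b|\mu^{-2}$. Hence $\partial_bd>0$ wherever $\xi\ge0$. If $\xi$ had a largest zero $b_2<b_1$, we would get $2k=ad(b_2)<ad(b_1)\le2k$ from \eqref{eq:moment}. So $\xi>0$ on $(-\infty,b_1]$, and the claim follows.
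\end{proof}

The next lemma is in the spirit of the uniqueness results for elasticae with monotone curvature in \cite{Mi21,MW24}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let two pinned arcs have the same $(\xi,d)$, with $\xi>0$. If $b_1\le0$, $k_1\le k_2$ and $\alpha_2\le\pi$, then they coincide.
\end{lemma}

\begin{proof}
Suppose that $\alpha_2>\alpha_1$. The function $w_2-w_1$ is a combination of $\cos$ and $\sin$ that is nonnegative at $0$ and positive at $\alpha_1<\pi$. So it is positive on $(0,\alpha_1]$, and
\[
\int_0^{\alpha_2}\frac{\sin(\theta-\alpha_1)}{\sqrt{w_2}}\dd\theta>\int_0^{\alpha_1}\frac{\sin(\theta-\alpha_1)}{\sqrt{w_1}}\dd\theta .
\]
This contradicts \eqref{eq:angle}. Hence $\alpha_2\le\alpha_1$.

Since $\alpha\to0$ as $b\to-\infty$, there is a pinned arc with $k_3=k_1$, $b_3\le b_1$ and $\alpha_3=\alpha_2$. On $[0,\alpha_2]$ we have $w_2-w_3=(k_2^2-k_1^2)\sin(\alpha_2-\theta)/\sin\alpha_2\ge0$. By \eqref{eq:angle} and Lemma~\ref{lem:mono}, $d_2\le d_3\le d_1$. Equality forces $w_2=w_3=w_1$.
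\end{proof}

\begin{lemma}[Junction conditions]\label{lem:junction}
Let $\gamma\in\Ap$ and $Z=\gamma(s_0)$ with $0<s_0<L$. Suppose that the first variation of $\cE_\lambda$ at $\gamma$ is nonnegative for all $\eta\in W^{2,2}$ with $\eta(0)=\eta(L)=0$ and $\eta(s_0)\in[0,\infty)e_2$. Then $\gamma|_{[0,s_0]}$ and $\gamma|_{[s_0,L]}$ are elasticae, $k$ is continuous on $[0,L]$, and $k(0)=k(L)=0$. The forces $F_P,F_Q$ of the two pieces satisfy
\[
F_Q-F_P=f\bn(s_0)\quad\text{with}\quad f\langle\bn(s_0),e_2\rangle\ge0 .
\]
Moreover, $f=0$ if and only if $\gamma$ is a critical point in $\Ap$.
\end{lemma}

\begin{proof}
Variations supported in one piece give the elastica equation there and the conditions $k(0)=k(L)=0$, as in \cite[Lemma 3.1]{MY25}. After integration by parts, the first variation is
\[
\int_0^L\big(2\langle\gamma'',\eta''\rangle+(\lambda-3k^2)\langle\bt,\eta'\rangle\big)\dd s=2\langle\gamma''(s_0-)-\gamma''(s_0+),\eta'(s_0)\rangle+\langle F_Q-F_P,\eta(s_0)\rangle .
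\]
As $\eta'(s_0)$ is arbitrary, $k$ is continuous. Hence $F_P$ and $F_Q$ have the same tangential component at $s_0$. The remaining claims follow.
\end{proof}

We call the two pieces the \emph{$P$-piece} and the \emph{$Q$-piece}, and we run the latter backwards when viewing it as a pinned arc. If $k>0$ on $(0,L)$, both are pinned arcs with the same $k$ and $a$. With $\bt,\bn$ taken at $s_0$, their other data are
\begin{equation}\label{eq:data}
\begin{aligned}
\xi_P&=\langle Z-P,\bt\rangle,&d_P&=\langle Z-P,\bn\rangle,&b_P&=\langle F_P,\bn\rangle,\\
\xi_Q&=\langle Q-Z,\bt\rangle,&d_Q&=\langle Z-Q,\bn\rangle,&b_Q&=-\langle F_Q,\bn\rangle=-b_P-f.
\end{aligned}
\end{equation}

\section{Existence of the threshold}\label{sec:threshold}

\begin{lemma}[Long curves]\label{lem:long}
Let $0<\lambda\le\hat\lambda$ and $\gamma\in A$ with $L[\gamma]\ge\hat L$. Then $\cE_\lambda[\gamma]\ge\cE_\lambda[\larc\lambda]$, with equality only if $\gamma=\larc\lambda$.
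\end{lemma}

\begin{proof}
Write $L[\gamma]=L(q)$ with $q\ge\hat q$. Proposition~\ref{prop:known}(a) gives $\cE_\lambda[\gamma]\ge\cE_\lambda[\gamma_q]$. By \eqref{eq:dq}, the right-hand side has its unique minimum on $[\hat q,q_*)$ at $q_2(\lambda)$. The reflected arc is not in $A$, by (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $S$ be the set of $\lambda\in(0,\hat\lambda]$ for which $\larc\lambda$ lies in $A$ and minimizes $\cE_\lambda$ there.

\textbf{Step 1} (\textsl{$S$ is nonempty})\textbf{.} Let $\gamma\in A$, and let $\gamma^2$ be maximal at $s_0$. Then
\[
\max\psi\le\gamma^2(s_0)=-\int_0^{s_0}s\,(\gamma^2)''\dd s\le\big(\tfrac13L[\gamma]^3B[\gamma]\big)^{1/2}.
\]
So $B[\gamma]\ge3(\max\psi)^2/\hat L^3$ whenever $L[\gamma]\le\hat L$. For small $\lambda$ the longer arc is admissible and has less energy than this, by Lemma~\ref{lem:nested} and \eqref{eq:energy}. Lemma~\ref{lem:long} then gives $\lambda\in S$.

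\textbf{Step 2} (\textsl{$S$ is an interval})\textbf{.} Let $\lambda'\in S$ and $0<\lambda<\lambda'$. By Lemma~\ref{lem:nested}, $\larc\lambda$ is admissible and does not touch. Let $\gamma$ minimize $\cE_\lambda$ in $A$. Adding the inequalities $\cE_\lambda[\gamma]\le\cE_\lambda[\larc{\lambda'}]$ and $\cE_{\lambda'}[\larc{\lambda'}]\le\cE_{\lambda'}[\gamma]$, we obtain $L[\gamma]\ge L[\larc{\lambda'}]\ge\hat L$. Hence $\gamma=\larc\lambda$ by Lemma~\ref{lem:long}. This proves (i) with $\lambda_\psi:=\sup S$. Letting $\lambda\uparrow\lambda_\psi$ gives (ii).

\textbf{Step 3} (\textsl{Touching})\textbf{.} A nontouching minimizer in $A$ is a local minimizer in $\Ap$. By Proposition~\ref{prop:known}(b) and (A3) it equals $\larc\lambda$, so $\lambda\in S$. This proves (iii).
\end{proof}

\section{The value of the threshold}\label{sec:value}

The goal of this section is the following property of the closed set
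\[
\Sigma:=\{(x,y)\mid0\le x\le1,\ y\ge\hat u(x)\}.
\]

\begin{proposition}[Minimality of the critical arc]\label{prop:key}
If $\gamma\in\Ap$ meets $\Sigma$, then $\cE_{\hat\lambda}[\gamma]\ge\cE_{\hat\lambda}[\hat\gamma]$. Equality holds only for $\gamma=\hat\gamma$.
\end{proposition}

\subsection{Contact at a corner of $\Sigma$}
In this subsection we dilate the plane so that $\hat\gamma$ becomes the arch $\beta_1$. The parameter is then $\lambda=2\hat q^2-1$, and $Q=(\ell,0)$ with $\ell:=\ell(1)$. The right corner of $\Sigma$ is $Z_0=(\ell,y_0)$, where $y_0$ is the positive zero of $X_1$. At $Z_0$ the critical arc has curvature $k_0=y_0/2$ and tangent $(\cos\sigma_0,-\sin\sigma_0)$, where $\cos\sigma_0=k_0^2-\lambda$. Let $\vartheta_0$ be the polar angle of $Z_0$, and $\tau:=\tan\vartheta_0=y_0/\ell$.

In Appendix~\ref{sec:app} we verify that
\begin{gather}
0.256<\lambda<0.257,\qquad1.65<\ell<1.66,\qquad2.93\lambda<k_0^2<3\lambda,\label{eq:num1}\\
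\ell(\mu)\ge\ell-0.32\,(\mu^{-1}-1)\qquad\text{for }1\le\mu^{-1}\le1.4 .\label{eq:num2}
\end{gather}
From \eqref{eq:num1} we get
\begin{equation}\label{eq:num3}
\begin{gathered}
0.75<k_0^2<0.771,\qquad1.043<\tau<1.065,\qquad|Z_0|>2.39,\qquad\sin\vartheta_0>0.72,\\
0.68<\cos\vartheta_0<0.7,\qquad\sin\sigma_0<0.87,\qquad\tau-\cot\sigma_0<\tfrac12<\tfrac13k_0^2+\lambda .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:corner}
There is no curve from $P$ to $Q$ that satisfies the conclusions of Lemma~\ref{lem:junction} with $Z=Z_0$, $f>0$, $k>0$ on $(0,L)$, and $\bt(s_0)=(\cos\sigma,-\sin\sigma)$ for some $\sigma\in[-\vartheta_0,\sigma_0]$.
\end{lemma}

\begin{proof}
Suppose there is one. Write $k=\rho k_0$ for its curvature at $Z_0$, and $\mu_P=|F_P|$, $\mu_Q=|F_Q|$. By \eqref{eq:force}, $F_P\times Z_0=F_Q\times(Z_0-Q)=\rho y_0$. Together with $F_Q-F_P=f(\sin\sigma,\cos\sigma)$ this gives
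\begin{equation}\label{eq:FF}
F_Q=(\rho,-m),\qquad F_P=(\rho-p,-\tau p),\qquad p:=f\sin\sigma,\qquad m:=f(\tau\sin\sigma-\cos\sigma)=-\frac{f\xi_P}{\ell}.
\end{equation}
The first identity in \eqref{eq:force} becomes
\begin{equation}\label{eq:tang}
\rho k_0^2-\frac\lambda\rho=\cos\sigma+\frac m\rho\sin\sigma .
\end{equation}
By \eqref{eq:moment} and \eqref{eq:data}, the $Q$-piece in normal position ends at
\begin{equation}\label{eq:endQ}
(x_Q,y_Q)=\frac{y_0}{\mu_Q}(m,\rho).
\end{equation}
We will bound $m$ from above using the $P$-piece, and from below using the $Q$-piece.

\textbf{Step 1} (\textsl{$\rho>1$})\textbf{.} If $m>0$, then $0<\sigma\le\sigma_0$. The left-hand side of \eqref{eq:tang} then exceeds $\cos\sigma_0=k_0^2-\lambda$, so $\rho>1$.

If $m\le0$, then $\sigma\le\frac\pi2-\vartheta_0$. At the rightmost point of the $Q$-piece we have $\bt=-e_2$, so \eqref{eq:force} gives $m\ge-\lambda$. If $\rho\le1$, then \eqref{eq:tang} yields
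\[
k_0^2\ge\cos\sigma+\lambda\big(1-\max\{\sin\sigma,0\}\big).
\]
The right-hand side exceeds $0.68+0.256$ for $\sigma\le0$, and $0.72+0.3\cdot0.256$ for $\sigma>0$. Both contradict $k_0^2<0.771$.

\textbf{Step 2} (\textsl{$m>0$})\textbf{.} We have $\mu_Q\ge\rho>1$, so $\ell(\mu_Q)>0$. Suppose that $m\le0$. Then the point \eqref{eq:endQ} lies on the ascending half, and $X_1(y_Q)<X_{\mu_Q}(y_Q)=x_Q\le0$. So the point $(X_1(y_Q),y_Q)$ of $\beta_1$ has distance greater than $y_0$ from the origin. But $y_Q\le y_0$, the point $(0,y_0)$ lies on the ascending half of $\beta_1$, and the distance increases along that half by Lemma~\ref{lem:xi}. This is a contradiction. Hence $m>0$, and therefore $\sigma>0$, $p>0$ and $\xi_P<0$.

\textbf{Step 3} (\textsl{$\mu_P>1$})\textbf{.} From $F_P\times Z_0=\rho y_0$ we get $\mu_P\ge\rho\sin\vartheta_0>1/1.4$. Hence $\ell(\mu_P)>0$, by \eqref{eq:num2} if $\mu_P\le1$. Since $\xi_P<0$, Lemma~\ref{lem:xi} shows that the $P$-piece ends on the descending half. Thus
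\begin{equation}\label{eq:signs}
b_P>0,\qquad\langle F_P,Z_0\rangle>0,\qquad b_Q=-b_P-f<0 .
\end{equation}
The second component of $F_P$ is negative. So in normal position the $P$-piece ends at distance $|Z_0|$ from the origin and at a polar angle greater than $\vartheta_0$. Along the rest of $\beta_{\mu_P}$ the distance decreases, by Lemma~\ref{lem:xi}, and the polar angle decreases to $0$. Therefore $Z_0$ lies outside the closed convex set bounded by $\beta_{\mu_P}$ and its chord.

Suppose that $\mu_P\le1$. Then \eqref{eq:X}, $T'\ge1$ and $X_1(y_0)=0$ give $X_{\mu_P}(y_0)\le-\lambda y_0(\mu_P^{-1}-1)$. Since $\lambda y_0>0.44$, \eqref{eq:num2} implies
\[
X_{\mu_P}(y_0)\le\ell\le\ell(\mu_P)-X_{\mu_P}(y_0).
\]
So $Z_0$ lies in that convex set, a contradiction.

\textbf{Step 4} (\textsl{Upper bound for $m$})\textbf{.} Put $\varepsilon:=\rho-1>0$. By \eqref{eq:moment} and \eqref{eq:signs},
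\[
(k^2-\lambda)|Z_0|^2=\xi_P\langle F_P,Z_0\rangle+2kd_P<2k|Z_0| .
\]
With \eqref{eq:num3} this gives $k<1.08$, hence $\varepsilon<\frac14$.

The inequality $\langle F_P,Z_0\rangle>0$ means $p<\rho/(1+\tau^2)$. On this range $\mu_P^2=(\rho-p)^2+\tau^2p^2$ decreases in $p$. So $p\ge\varepsilon\rho$ would imply
\[
\mu_P^2\le1-\varepsilon^2\big(2-\varepsilon^2-\tau^2(1+\varepsilon)^2\big)<1,
\]
contrary to Step 3. Hence $p<\varepsilon\rho$, and
\[
m=p(\tau-\cot\sigma)\le p(\tau-\cot\sigma_0)<\tfrac12\varepsilon\rho .
\]
Inserting this into \eqref{eq:tang}, we find
\[
\cos\sigma=\cos\sigma_0+k_0^2\varepsilon+\frac{\lambda\varepsilon}\rho-\frac m\rho\sin\sigma\ge\cos\sigma_0+(0.75+0.2-0.435)\varepsilon\ge\cos\sigma_0+\frac\varepsilon2 .
\]
Therefore $\cot\sigma=T(\cos\sigma)\ge\cot\sigma_0+\varepsilon/2$, and the bound improves to
\begin{equation}\label{eq:upper}
m<\varepsilon(1+\varepsilon)\frac{1-\varepsilon}2<\frac\varepsilon2 .
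\end{equation}

\textbf{Step 5} (\textsl{Lower bound for $m$})\textbf{.} Since $b_Q<0$, we have $x_Q=X_{\mu_Q}(y_Q)$. This identity and $X_1(y_0)=0$ read
\[
m=\rho\int_0^1T\Big(\frac{\rho^2k_0^2t^2-\lambda}{\mu_Q}\Big)\dd t,\qquad0=\int_0^1T(k_0^2t^2-\lambda)\dd t .
\]
From $\mu_Q^2=\rho^2+m^2$ we get $\mu_Q\ge\rho$ and $\rho^2/\mu_Q\ge\rho-m^2/(2\rho)$. So the first argument of $T$ exceeds the second by at least
\[
k_0^2t^2\Big(\varepsilon-\frac{m^2}{2\rho}\Big)+\frac{\lambda\varepsilon}{\rho},
\]
which is positive by \eqref{eq:upper}. Using $T'\ge1$ we conclude that
\[
m\ge\frac{k_0^2}3\Big(\varepsilon+\varepsilon^2-\frac{m^2}2\Big)+\lambda\varepsilon\ge\Big(\frac{k_0^2}3+\lambda\Big)\varepsilon>\frac\varepsilon2 .
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Minimality of the critical arc}
We return to the original scale, where $\hat u\ge\hat u(1)=\tau>1$. Step 1 below adapts the concave envelope argument for graphs from \cite{DD18}.

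\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\gamma$ minimize $\cE_{\hat\lambda}$ among the curves in $\Ap$ that meet $\Sigma$. We must show that $\gamma=\hat\gamma$. Since $\Sigma+[0,\infty)e_2\subset\Sigma$, Lemma~\ref{lem:junction} applies at any point of $\gamma$ in $\Sigma$. In particular $\gamma$ is piecewise analytic.

\textbf{Step 1} (\textsl{Reduction to convex curves})\textbf{.} Let $D$ be the convex hull of $\gamma$. Its boundary consists of finitely many segments and subarcs of $\gamma$, and it can have corners only at $P$ and $Q$. Its bending energy is at most $B[\gamma]$. Its length is at most $L[\gamma]+1$, the length of $\gamma$ closed up by the chord.

If $P$ or $Q$ were interior to $D$, then $\partial D$ would have at most one corner. Proposition~\ref{prop:known}(c) would give
\[
C_*\sqrt{\hat\lambda}\le\cE_{\hat\lambda}[\gamma]+\hat\lambda\le C(\hat q)\sqrt{\hat\lambda}+\hat\lambda,
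\]
which is false by \eqref{eq:num4}. So $P,Q\in\partial D$.

Let $\gamma^+$ be the clockwise arc of $\partial D$ from $P$ to $Q$. It lies in $\{y\ge0\}$ and meets $\Sigma$. The complementary arc has length at least $1$, so $L[\gamma^+]\le L[\gamma]$ and $B[\gamma^+]\le B[\gamma]$. Hence $\gamma^+$ is a minimizer of the same length as $\gamma$. If $\gamma^+=\hat\gamma$, then $\gamma$ passes through every point of the strictly convex curve $\hat\gamma$, and so $\gamma=\hat\gamma$. We may therefore assume that $\gamma=\gamma^+$. Then $k\ge0$, and $\bn$ is the outer normal of $D$.

\textbf{Step 2} (\textsl{The contact point})\textbf{.} If $\gamma$ is a critical point in $\Ap$, then it is a single arch with $\ell(\mu)=1$. Its modulus satisfies $q<q_*$ and $g(q)=\hat\lambda$, so $\gamma=\hat\gamma$.

Assume from now on that $\gamma$ is not critical. Then it meets $\Sigma$ at only one parameter $s_0$. Indeed, given two such parameters, every variation is a sum of two variations that each fix one of them. Let $Z=\gamma(s_0)\in\partial\Sigma$. By reflection we may assume that $Z^1\ge\frac12$.

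We claim that $k(s_0)>0$, so that both pieces are pinned arcs. Otherwise each piece is a segment or a whole arch, and they are not both segments. By convexity such an arch has $\ell(\mu)\ge0$. Then $\hat\lambda\ell(\mu)^2=g(q)\le\hat\lambda$, so its endpoints are at distance at most $1$. This contradicts $Z^2\ge\tau>1$.

The tangent at $Z$ is not vertical. Otherwise convexity would force $Z^1=1$ and $\gamma^1\le1$, and points just before $Z$ would lie in $\Sigma$. Consequently $Z$ lies on the graph of $\hat u$, and $\gamma$ runs below this graph just to the left of $Z$. Moreover $\langle\bn(s_0),e_2\rangle>0$, so $f>0$.

\textbf{Step 3} (\textsl{Tangential contact})\textbf{.} Suppose that $\gamma$ is tangent to $\hat\gamma$ at $Z$. Then its curvature at $Z$ is at least that of $\hat\gamma$. The $Q$-pieces of the two curves have the same $(\xi,d)$. That of $\hat\gamma$ has $b\le0$, because $Z^1\ge\frac12$, and hence $\xi>0$ by Lemma~\ref{lem:xi}. That of $\gamma$ turns by at most $\pi$, because its tangential angle stays in $[-\pi,0]$. By Lemma~\ref{lem:unique} the two $Q$-pieces coincide.

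So the two curves have the same curvature at $Z$, and by \eqref{eq:data} the derivative $k'(s_0-)$ exceeds that of $\hat\gamma$ by $f/2>0$. Thus $\gamma$ is less curved than $\hat\gamma$ just before $Z$, and it lies above $\hat\gamma$ there. This contradicts Step 2.

\textbf{Step 4} (\textsl{Transversal contact})\textbf{.} Otherwise $Z$ is the corner $(1,\hat u(1))$. Write $\bt(s_0)=(\cos\sigma,-\sin\sigma)$ with $|\sigma|<\frac\pi2$. Step 2 gives $\sigma\le\sigma_0$. Convexity gives $\langle Z-P,\bn\rangle\ge0$, that is, $\sigma\ge-\vartheta_0$. This contradicts Lemma~\ref{lem:corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
(i) Let $\delta_\psi\ge0$. By Lemma~\ref{lem:nested} there is exactly one $\lambda\in(0,\hat\lambda]$ with $\max_{[0,1]}(\psi-u_\lambda)=0$, and $\lambda_\psi\le\lambda$. Every $\gamma\in A$ meets $\Sigma$. If $L[\gamma]<\hat L$, then Proposition~\ref{prop:key} and \eqref{eq:dq} give
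\[
\cE_\lambda[\gamma]=\cE_{\hat\lambda}[\gamma]-(\hat\lambda-\lambda)L[\gamma]>\cE_{\hat\lambda}[\hat\gamma]-(\hat\lambda-\lambda)\hat L=\cE_\lambda[\hat\gamma]\ge\cE_\lambda[\larc\lambda].
\]
Lemma~\ref{lem:long} covers the case $L[\gamma]\ge\hat L$. So $\larc\lambda$ is the unique minimizer, and $\lambda_\psi=\lambda$.

(ii) Let $\delta_\psi<0$. Then all longer arcs are admissible and nontouching. For $q$ slightly less than $\hat q$, the curve $\gamma_q$ is admissible, and $\cE_{\hat\lambda}[\gamma_q]<\cE_{\hat\lambda}[\hat\gamma]$ by \eqref{eq:dq}. Hence $\lambda_\psi<\hat\lambda$.

For $\lambda\in(\lambda_\psi,\hat\lambda)$ all minimizers are shorter than $\hat L$, by Lemma~\ref{lem:long}. Letting $\lambda\downarrow\lambda_\psi$, we obtain a minimizer of $\cE_{\lambda_\psi}$ of length at most $\hat L<L[\larc{\lambda_\psi}]$. It touches, by Step 3 of the proof of Theorem~\ref{thm:threshold}.
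\end{proof}

\begin{remark}
The answer to (Q2) is the same in $A_{\rm sym}$. Indeed, the longer arcs and the competitors $\gamma_q$ used in (ii) are symmetric. So $\larc\lambda$ minimizes $\cE_\lambda$ in $A_{\rm sym}$ for all $\lambda\in(0,\hat\lambda)$ if and only if $\delta_\psi=0$.
\end{remark}

\begin{corollary}[Flat obstacles]\label{cor:flat}
Let $B_\psi$ be the minimum of $\int_0^1(u'')^2\dd x$ over all $u\in W^{2,2}(0,1)$ with $u(0)=u(1)=0$ and $u\ge\psi$. Then
\[
\lim_{\varepsilon\downarrow0}\varepsilon^{-4}\lambda_{\varepsilon\psi}=(B_\psi/C_*)^2 .
\]
\end{corollary}

\begin{proof}
Write $\lambda=\lambda_{\varepsilon\psi}$, and let $u$ attain $B_\psi$. Comparison with the graph of $\varepsilon u$ gives
\[
\cE_\lambda[\larc\lambda]\le\varepsilon^2B_\psi+\lambda(1+O(\varepsilon^2)).
\]
As $\hat L>1$, this forces $B[\larc\lambda]\to0$, hence $\lambda\to0$. By \eqref{eq:energy}, $(C_*+o(1))\sqrt\lambda\le\varepsilon^2B_\psi$.

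For small $\varepsilon$, the proof of Theorem~\ref{thm:value}(ii) provides a second minimizer $\gamma$ with $L[\gamma]\le\hat L$. Thus $B[\gamma]=(C_*+o(1))\sqrt\lambda=O(\varepsilon^2)$. So $\gamma$ has total curvature $O(\varepsilon)$ and is the graph of a function $v\ge\varepsilon\psi$ with $v'=O(\varepsilon)$. Therefore $B[\gamma]\ge(1-o(1))\varepsilon^2B_\psi$.
\end{proof}

\section{Symmetric cone obstacles}\label{sec:cone}

\begin{definition}[Cut-and-glued elastica]\label{def:Gamma}
Let $\lambda\ge0$ and $H>0$. We denote by $\Gamma_{\lambda,H}$ a curve in $\Ap$ that is symmetric about $x=\frac12$ and whose first half is a clockwise pinned arc with $b\le0$, ending at $(\frac12,H)$ with tangent $e_1$.
\end{definition}

By Lemma~\ref{lem:unique} there is at most one such curve. For $\lambda=0$ it is a symmetric cut-and-glued free-elastica in the sense of \cite{MY25}. We now relax the obstacle constraint to a constraint on the height. The proof uses cut-and-paste arguments of the kind developed in \cite{MiY24}.

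\begin{proposition}\label{prop:height}
Let $\lambda\ge0$, $H>0$ and $L_0\in(1,\infty]$. Suppose that $\gamma$ minimizes $\cE_\lambda$ in
\[
N:=\{\gamma\in\Ap\mid\max\gamma^2\ge H,\ L[\gamma]\le L_0\}
\]
and that $L[\gamma]<L_0$. Then $\gamma=\Gamma_{\lambda,H'}$ with $H':=\max\gamma^2$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:junction} applies at a highest point $Z=\gamma(s_0)=(x_0,H')$. In particular, every such minimizer has continuous curvature. Reflecting an initial or final part of $\gamma$ in the tangent line at the cut preserves energy and length, and it creates a jump of the curvature unless $k=0$ at the cut. Hence:
\begin{equation}\label{eq:principle}
\text{such a reflection at a point with $k\ne0$ never yields a curve in $N$.}
\end{equation}

\textbf{Step 1} (\textsl{Each piece lies within one arch})\textbf{.} The $P$-piece is not straight, since its tangent at $Z$ is horizontal. Put it in normal position, and let $s_1$ be the length of the arch $\beta_\mu$. A zero of $d(s)$ means that the tangent line passes through $P$. So by \eqref{eq:principle}, $d$ has no zero in $(0,s_0)$ at which $k\ne0$. Along the continued elastica we have $d>0$ for small $s$, and
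\[
d(s_1)=\ell(\mu)\sin\theta_\mu,\qquad d(2s_1)=-2\ell(\mu)\sin\theta_\mu .
\]
Since $Z$ is a highest point, $|d(s_0)|=H'$ and $k(s_0)d(s_0)\ge0$.

Suppose that $s_0>s_1$. If $\ell(\mu)<0$, then $d$ vanishes in $(0,s_1)$, which is excluded. If $\ell(\mu)=0$, then deleting the arch lowers the energy. If $\ell(\mu)>0$, then $s_0$ must come before the first zero of $d$ in $(s_1,2s_1)$, so $k(s_0)<0<d(s_0)$. All three cases are impossible. Thus $s_0\le s_1$ and $d>0$ on $(0,s_0]$. The same holds for the $Q$-piece.

\textbf{Step 2} (\textsl{Forces})\textbf{.} By Step 1, the normal at the end of either piece in normal position corresponds to $e_2$. So $d_P=d_Q=H'$. Lemma~\ref{lem:junction} gives $F_Q-F_P=|f|e_2$, and \eqref{eq:force} gives $F_P\times(Z-P)=F_Q\times(Z-Q)$. It follows that
\[
b_P=\langle F_P,e_2\rangle=-|f|(1-x_0),\qquad b_Q=-\langle F_Q,e_2\rangle=-|f|x_0 .
\]
By reflection we may assume that $x_0\le\frac12$. Then $b_P\le0$. Hence $k(s_0)\ne0$, both pieces are pinned arcs, and the $P$-piece turns by less than $\pi$.

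\textbf{Step 3} (\textsl{The tangent at $Z$ is $e_1$})\textbf{.} Suppose it is $-e_1$. Then along the $P$-piece the tangential angle $\theta$ increases from a positive value to $\pi$. The tangent line meets the $x$-axis at $\gamma^1-\gamma^2\cot\theta$, and this quantity increases strictly from $0$ to $\infty$. Let $s'<s''<s_0$ be the parameters at which it equals $1$ and $2$.

If $\gamma^1(s')<1$, then $\theta(s')>\frac\pi2$. So the outer normal $\nu=(\sin\theta,-\cos\theta)$ at $s'$ has positive second component. Reflect $\gamma|_{[s',L]}$ in the tangent line at $s'$. This fixes $Q$ and moves $Z$ to the higher point $Z+2\langle\gamma(s')-Z,\nu\rangle\nu$, contrary to \eqref{eq:principle}.

If $\gamma^1(s')\ge1$, then $\gamma$ reaches the line $x=1$ before $s''$. Hence $|\gamma(s'')-(2,0)|\le s''$. Replace $\gamma|_{[0,s'']}$ by the tangent segment from $(2,0)$ to $\gamma(s'')$, and reflect the resulting curve in the line $x=1$. This gives a curve in $N$ with less energy, again a contradiction.

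\textbf{Step 4} (\textsl{Symmetry})\textbf{.} Now $\xi_P=x_0$ and $\xi_Q=1-x_0>0$. Suppose that $x_0\le0$. Then $0\le b_Q\le|b_P|$, so $\mu_P\ge\mu_Q$. Lemma~\ref{lem:xi}(ii) gives $\ell(\mu_Q)>0$, hence $\ell(\mu_P)>0$. Lemma~\ref{lem:xi}(i) then gives $\xi_P>0$, a contradiction.

So both pieces have $\xi>0$ and $b\le0$, and they share $k$ and $d$. By Lemma~\ref{lem:mono}, $b_P=b_Q$. Thus they are congruent and $x_0=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By (A2), $\psi(x)\le2H\min\{x,1-x\}$ on $[0,1]$, with equality only at $x=\frac12$. The curve $\Gamma_{\lambda,H'}$ is convex and lies in $\{y\ge0\}$. So it belongs to $A$ whenever $H'\ge H$. It touches only if $H'=H$, and then only at the tip.

Let $\lambda>0$ and $L_0=\infty$. Then $A\subset N$, and by Proposition~\ref{prop:height} all minimizers in $N$ lie in $A$. So the two problems have the same minimizers, and every touching minimizer is $\Gamma_{\lambda,H}$. Together with Theorem~\ref{thm:threshold} this proves (i).

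By concavity of $u_\lambda$, the number $\max_{[0,1]}(\psi-u_\lambda)$ has the same sign as $H-u_\lambda(\frac12)$. Now Theorem~\ref{thm:value} gives the formula for $H\ge\hat h$ and the two minimizers for $H<\hat h$. In the latter case, for $\lambda\ne\lambda_\psi$ one of the two distinct admissible curves is the unique minimizer, so their energies differ. This proves (ii).

For (iii) take $L_0=L(q_1(\lambda))$, and let $\gamma$ minimize $\cE_\lambda$ in $N$. For $q$ slightly less than $q_1(\lambda)$, the curve $\gamma_q$ lies in $N$ and has less energy than $\gamma^\lambda_{\rm sarc}$, by \eqref{eq:dq}. So $L[\gamma]<L_0$ by Proposition~\ref{prop:known}(a), and $\gamma=\Gamma_{\lambda,H'}$. If $H'>H$, then $\gamma$ is a critical point in $\Ap$, so $\gamma=\gamma_q$ with $g(q)=\lambda$. This contradicts $L[\gamma]<L_0$. Hence $\gamma=\Gamma_{\lambda,H}$. All curves in $A$ close to it lie in $N$, so it is a local minimizer in $A$.
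\end{proof}

\appendix
\section{Numerical estimates}\label{sec:app}

We prove \eqref{eq:num1}, \eqref{eq:num2} and
\begin{equation}\label{eq:num4}
C(\hat q)+\sqrt{\hat\lambda}<C_* .
\end{equation}
Here $\lambda=2\hat q^2-1$. We use the following values, rounded to five decimals:
\[
\begin{array}{c|ccc}
q^2&0.628&0.6285&0.68\\\hline
\rK(q)&1.98103&1.98161&2.04689\\
\rE(q)&1.28305&1.28278&1.25346
\end{array}
\]
By \cite[Lemma 2.3]{MY24}, $\hat q$ is the only zero in $[1/\sqrt2,1)$ of
\[
(4q^4-5q^2+1)\rK(q)+(-8q^4+8q^2-1)\rE(q).
\]
This function exceeds $5\cdot10^{-4}$ at $q^2=0.628$ and is less than $-10^{-3}$ at $q^2=0.6285$. Hence $0.256<\lambda<0.257$.

Let $G(c):=\sqrt8\,(2\rE(q)-\rK(q))$, where $2q^2-1=c$. The power series of $2\rE-\rK$ in $q^2$ has negative coefficients after the constant term, so $G$ is decreasing and concave. The table gives $1.65<\ell=G(\lambda)<1.66$ and $G(0.36)>1.3$. It also gives $C(\hat q)<9$, and we have $\sqrt{\hat\lambda}=\ell\sqrt\lambda<0.85$. Since $C_*\simeq10.60$, this proves \eqref{eq:num4}.

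Let $t=\mu^{-1}\in[1,1.4]$, so that $\lambda t<0.36$. Concavity gives $G(\lambda t)\ge\ell-3.5\lambda(t-1)\ge\ell-0.9(t-1)$. Also $\sqrt t\ge1+0.45(t-1)$. Therefore
\[
\ell(\mu)=\sqrt t\,G(\lambda t)\ge\ell-(0.9-0.45\cdot1.3)(t-1),
\]
which implies \eqref{eq:num2}.

Finally, $X_1(2\sqrt{r\lambda})$ has the sign of
\[
I(r):=\frac1\lambda\int_0^{\sqrt r}T\big(\lambda(t^2-1)\big)\dd t .
\]
For $|u|\le0.52$ we have $T(u)=u+c(u)u^3$ with $\frac12\le c(u)\le\frac23$. Moreover,
\[
\int_0^1(1-t^2)^3\dd t=\frac{16}{35},\qquad\int_1^{\sqrt{2.93}}(t^2-1)^3\dd t<1.1,\qquad\int_1^{\sqrt3}(t^2-1)^3\dd t>1.2 .
\]
Since $\int_0^{\sqrt r}(t^2-1)\dd t=\sqrt r\,(r/3-1)$, we obtain
\[
I(2.93)<-0.039+0.257^2\Big(\frac23\cdot1.1-\frac8{35}\Big)<0,\qquad I(3)>\lambda^2\Big(0.6-\frac{32}{105}\Big)>0 .
\]
Thus $2.93\lambda<k_0^2<3\lambda$, which completes the proof of \eqref{eq:num1}.

\end{document}
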